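# A one-trace proof of the nonexistence theorem for composites of $A_2$ and $T_2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Izumi, Morrison and Penneys showed by computer that $A_2*T_2$ and $T_2*T_2$ have no unitary quotient with parameter $4\le n\le10$. We give a short, self-contained proof for all $n\ge4$, without assuming unitarity. The fusion ring acts on a six-dimensional space of closed walks that does not depend on $n$. An element whose trace must be totally nonnegative has trace $2\pm\sqrt5$ there.

## 1. Introduction

A *tensor category* here is a semisimple rigid $\mathbb C$-linear monoidal category with finite-dimensional Hom spaces and simple unit. We take it to be strict and write $XY$ for $X\otimes Y$.

A *Fibonacci object* is a simple object $\rho$ with $\rho\rho\cong\mathbf1\oplus\rho$. It is necessarily self-dual. The *braid length* of two Fibonacci objects $\rho,\mu$ is the least $n\ge1$ for which the $n$-letter alternating words $\rho\mu\rho\cdots$ and $\mu\rho\mu\cdots$ are isomorphic. It is $\infty$ if there is no such $n$.

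**Theorem 1.** *Two Fibonacci objects in a tensor category have braid length $1$, $2$, $3$ or $\infty$.*

Let $T_2$ be the unitary Fibonacci category, and let $A_2=\mathrm{Vec}_{\mathbb Z/2}$, with generator $\theta$. In [IMP], the parameter $n$ of a quotient of $T_2*T_2$ is the braid length of its generators. For a quotient of $A_2*T_2$, it is the least $n$ with $(\rho\theta)^n\cong(\theta\rho)^n$. A second parameter $\omega$ is a rotational eigenvalue.

**Corollary 2.** *The quotients $\mathcal{AT}_{n,\omega}$ of $A_2*T_2$ and $\mathcal{TT}_{n,\omega}$ of $T_2*T_2$ do not exist for any $4\le n<\infty$ and any $\omega$.*

*Proof.* For $T_2*T_2$ this is Theorem 1. For $A_2*T_2$, the object $\mu=\theta\rho\theta$ is Fibonacci. Moving each $\theta$ to the right gives
$$(\rho\theta)^k\cong(\rho\mu\cdots)\theta^k,\qquad(\theta\rho)^k\cong(\mu\rho\cdots)\theta^k,$$
with $k$ letters in each bracket. So $n$ is the braid length of $\rho,\mu$. ∎

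### Previous proofs

- Izumi, Morrison and Penneys [IMP] proved Corollary 2 for $4\le n\le10$, by a separate computer calculation with jellyfish relations for each $n$. The case of $A_2*T_2$ is their stated main result. The question goes back to Bisch and Haagerup.
- Liu [L] proved the unitary statement for all $n\ge4$. He computes families of loop coefficients of a hypothetical generator in a graph planar algebra, with periods 5 and 20 in $n$.
- The simplest proof I know of is by He and Liu [HL1], who prove Theorem 1 as stated. They determine all irreducible representations of the fusion ring, compute their formal codegrees, pass to the sphericalization, and apply Ostrik's arithmetic restrictions [O1, O2]. Those restrictions rest on the modularity of the Drinfeld centre. More than one is needed, since the dimension-field test leaves $n=4,5,6,10$.

### What is new

The contribution is the proof of Theorem 1 in Section 2. It uses only semisimplicity, Frobenius reciprocity and linear algebra. It needs no Drinfeld centre, pivotal structure, classification of representations, table of $6j$-symbols or computer, and no value of $n$ is exceptional.

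Some ingredients are known, and are proved again here. Lemma 3 is the fusion-rule calculation of [IMP] and [HL1]. Closed walks are also Liu's setting. The operators of Lemma 5 are the transfer operators of Ocneanu's connections [Oc], also called matrix product operators [B, K]. The new step is to apply total positivity to their action on rotation-invariant walks of fixed length six.

Section 3 is not needed for Theorem 1. It recovers the complementary results of [IMP] for $n\le3$: existence, uniqueness and $\omega=1$.

## 2. Proof of Theorem 1

### 2.1. The fusion ring

Let $n$ be the braid length of $\rho,\mu$.

**Lemma 3.** *The alternating words of length at most $n$ are simple. They are pairwise nonisomorphic, except for the two of length $n$.*

*Proof.* Put $\langle X\rangle=\dim\operatorname{Hom}(\mathbf1,X)$, and let $\bar p$ be the reverse of a word $p$. Then $\dim\operatorname{Hom}(p,q)=\langle\bar pq\rangle$.

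If alternating words $p=sp'$ and $q=sq'$ share their first letter, then $\bar pq\cong\bar p'q'\oplus\bar p'sq'$. Iterating shows that, for any alternating $p,q$, the object $\bar pq$ is $\delta_{pq}\mathbf1$ plus a sum of nonempty alternating words. These have length at most $|p|+|q|$, and strictly less if $p,q$ share their first letter.

So it suffices to prove $\langle w\rangle=0$ for alternating $w$ with $0<|w|<2n$. We use induction, length one being clear. If $w=sw's$ has odd length, then
$$\langle w\rangle=\langle w'ss\rangle=\langle w'\rangle+\langle w's\rangle=0.$$
If $|w|=2k$, then $w=\bar pq$, where $p,q$ are the two alternating words of length $k$. They are simple by induction and the preceding paragraph. They are nonisomorphic because $k<n$. ∎

Now let $2\le n<\infty$. For $0\le i\le n$, let $X_i$ and $X_{-i}$ be the alternating words of length $n-i$ ending in $\mu$ and in $\rho$ respectively. We identify the two longest words and read indices modulo $2n$. Thus $X_0$ is the longest word and $X_n=\mathbf1$. Right multiplication by $\rho$ is given by
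$$X_i\rho\cong X_{1-i},\qquad X_{1-i}\rho\cong X_i\oplus X_{1-i}\qquad(1\le i\le n).\tag{1}$$
The same holds for $\mu$ with all indices negated. Hence the direct sums of the $X_i$ form a tensor subcategory. We work inside it, and write $K$ for its complexified Grothendieck ring.

For left multiplication, name the letters $\{a,b\}=\{\rho,\mu\}$ so that $aX_1\cong X_0\cong bX_{-1}$. Join $i$ and $j$ by an edge of colour $s\in\{a,b\}$ when $\operatorname{Hom}(X_j,sX_i)\ne0$. Each such space is one-dimensional.

The graph is a $2n$-cycle with alternating colours, together with loops: each edge of the cycle contributes a loop of its own colour at its endpoint nearer to $0$. For $n\ge4$, the part near $0$ is as follows, with the colours of the loops written above the vertices.

```
  a        b        a       a,b       b        a        b
(-3)--b--(-2)--a--(-1)--b--( 0)--a--( 1)--b--( 2)--a--( 3)
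```

Our arguments are symmetric under $\rho\leftrightarrow\mu$, $a\leftrightarrow b$, $i\leftrightarrow-i$.

**Lemma 4.** *Let $c,e$ be roots of $t^2=t+1$, and let $z=(\rho-c)(\mu-e)\in K$. The trace of $z$ on any finite-dimensional $K$-module is algebraic. All its Galois conjugates are $\ge0$ if $c=e$, and all are $\le0$ if $c\ne e$.*

*Proof.* By (1), right multiplication by $\rho$ on $K$ is a symmetric integer matrix whose eigenvalues are the two roots. So $\rho-c$ is negative or positive semidefinite, according as $c$ is the larger or smaller root. The same holds for $\mu-e$.

A product of two positive semidefinite matrices has nonnegative eigenvalues. Therefore the roots of the characteristic polynomial $\chi_{c,e}$ of $z$ on $K$ have the stated sign. So do their Galois conjugates, because an automorphism $\sigma$ of $\overline{\mathbb Q}$ takes $\chi_{c,e}$ to $\chi_{\sigma c,\sigma e}$. Finally, $\chi_{c,e}(z)=0$ in $K$, so the trace of $z$ on any module is a sum of these roots. ∎

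### 2.2. The fusion ring acts on closed walks

Fix an even $m\ge2$. For $k\in\mathbb Z/m$, put $s_k=a$ if $k$ is odd and $s_k=b$ if $k$ is even. A *closed walk* is a sequence $(i_0,\dots,i_{m-1})$ in which $i_{k-1}$ and $i_k$ are joined by an edge of colour $s_k$ for all $k\in\mathbb Z/m$.

Fix a basis vector in each nonzero space $\operatorname{Hom}(X_j,sX_i)$. The closed walks then form a basis of
$$W_m=\bigoplus_{i_0,\dots,i_{m-1}}\ \bigotimes_{k\in\mathbb Z/m}\operatorname{Hom}(X_{i_k},s_kX_{i_{k-1}}).$$

Any cyclic family of morphisms $f_k:Y_k\to s_kY_{k-1}$, with the $Y_k$ not necessarily simple, defines an element of $W_m$. Decompose each $Y_k$ into copies of the $X_i$, with inclusions $\iota_{\alpha_k}$ and projections $\pi_{\alpha_k}$, and put
$$[f_1,\dots,f_m]=\sum_{\alpha_1,\dots,\alpha_m}\ \bigotimes_k\,(1_{s_k}\otimes\pi_{\alpha_{k-1}})\,f_k\,\iota_{\alpha_k}.$$
This does not depend on the decompositions. Indeed, by Schur's lemma, changing a decomposition multiplies the inclusions by a scalar matrix and the projections by its inverse.

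For an object $y$, define $R_y:W_m\to W_m$ on each summand by the multilinear formula
$$R_y[f_1,\dots,f_m]=[f_1\otimes1_y,\dots,f_m\otimes1_y].\tag{2}$$

**Lemma 5.** *The operators $R_y$ make $W_m$ a right $K$-module. The subspace $V_m$ fixed by rotation through two steps is a submodule.*

*Proof.* Formula (2) remains true for nonsimple $Y_k$: decompose $Y_ky$ by first decomposing $Y_k$. Hence $R_{y'}R_y=R_{yy'}$, and clearly $R_{\mathbf1}=1$. If $y\cong y'\oplus y''$, every $f_k\otimes1_y$ is block diagonal, so $R_y=R_{y'}+R_{y''}$. Finally, (2) visibly commutes with rotation. ∎

The sums over rotation orbits of closed walks form a basis of $V_m$.

### 2.3. Blocks and diagonal entries

**Assume now, for a contradiction, that $4\le n<\infty$.** Take $m=4$ or $6$.

Since colours alternate, a walk moving towards $0$ must continue until it arrives, and a walk can take two consecutive loops only at $0$. So every closed walk visits $0$. It cannot also visit $n$, because $m<2n$. It is therefore a cyclic concatenation of excursions
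$$0,\pm1,\dots,\pm h,\pm h,\dots,\pm1,0$$
of odd length $2h+1$, where $h=0$ means a loop at $0$. The sign of an excursion is determined by the colour of its first step. In particular, all vertices lie between $-2$ and $2$.

The *$\rho$-fold* of a walk replaces each positive vertex $i$ by $1-i$. The *$\mu$-fold* replaces each negative vertex $i$ by $-1-i$.

**Lemma 6.** *There is a scalar $c$, independent of $m$, with the following properties.*

1. *The coefficient of $\gamma'$ in $R_\rho\gamma$ is zero unless the walks $\gamma,\gamma'$ have the same $\rho$-fold.*
2. *The coefficient of $\gamma$ in $R_\rho\gamma$ is zero if $\gamma$ visits a positive vertex. Otherwise it is $c^r$, where $r$ counts the uses of the $a$-loop at $0$.*

*The symmetric statements hold for $R_\mu$, with a scalar $e$.*

*Proof.* A nonzero coefficient requires $X_{i'_k}$ to be a summand of $X_{i_k}\rho$ for every $k$. By (1), this gives part 1 and the first assertion of part 2.

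Choose $\iota:\rho\to\rho\rho$ and $\pi:\rho\rho\to\rho$ with $\pi\iota=1$. For $i\in\{0,-1,-2\}$, identify $X_i=X_{1-i}\rho$. Then $1\otimes\iota$ and $1\otimes\pi$ are an inclusion and a projection for the summand $X_i$ of $X_i\rho$. So the diagonal coefficient is the product, over the steps $f:X_j\to sX_i$ of $\gamma$, of the scalars $c_f$ defined by
$$(1\otimes\pi)(f\otimes1_\rho)(1\otimes\iota)=c_f\,f.$$

In the picture, $i\mapsto1-i$ takes every edge among $0,-1,-2$ to an edge of the same colour, with one exception: the $a$-loop at $0$. Every other step is therefore $f=g\otimes1_\rho$ for some $g:X_{1-j}\to sX_{1-i}$, since the Hom spaces are one-dimensional. For such a step, $\pi\iota=1$ gives $c_f=1$. Let $c$ be the scalar of the exceptional step. ∎

Thus $R_\rho$ is block diagonal on $V_m$, the orbits being grouped by the orbit of their $\rho$-fold. If folding is injective on an orbit, the diagonal entry of that orbit is given directly by Lemma 6.

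### 2.4. The trace

**Length four determines the constants.** The excursion lengths are $1+1+1+1$ or $3+1$, so there are three orbits. In the table, the columns $R_\rho$ and $R_\mu$ give diagonal entries on $V_4$. The entries marked $*$ are not needed.

| orbit | representative | $\rho$-fold | $\mu$-fold | $R_\rho$ | $R_\mu$ |
|---|---|---|---|---|---|
| $O$ | $0,0,0,0$ | $O$ | $O$ | $c^2$ | $e^2$ |
| $P_+$ | $0,1,1,0$ | $O$ | $P_+$ | $*$ | $e$ |
| $P_-$ | $0,0,-1,-1$ | $P_-$ | $O$ | $c$ | $*$ |

The orbit $P_-$ is alone in its $\rho$-block, so $c$ is an eigenvalue of $R_\rho$. Since $R_\rho^2=R_\rho+1$, we get $c^2=c+1$. Likewise $e^2=e+1$.

No two rows agree in both folds. Hence only diagonal entries contribute to the trace of $z=(\rho-c)(\mu-e)$, and
$$\operatorname{tr}(z\mid V_4)=(c^2-c)(e^2-e)=1.$$
By Lemma 4, $c=e$.

**Length six gives the contradiction.** The excursion lengths are six $1$'s, $3+1+1+1$, $5+1$ or $3+3$. In the last case the two excursions have opposite signs. So there are six orbits.

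| orbit | representative | $\rho$-fold | $\mu$-fold | $R_\rho$ | $R_\mu$ |
|---|---|---|---|---|---|
| $O$ | $0,0,0,0,0,0$ | $O$ | $O$ | $c^3$ | $c^3$ |
| $P_+$ | $0,1,1,0,0,0$ | $O$ | $P_+$ | $1-c^3$ | $c^2$ |
| $P_-$ | $0,0,-1,-1,0,0$ | $P_-$ | $O$ | $c^2$ | $1-c^3$ |
| $Q_+$ | $0,1,2,2,1,0$ | $P_-$ | $Q_+$ | $0$ | $c$ |
| $Q_-$ | $0,0,-1,-2,-2,-1$ | $Q_-$ | $P_+$ | $c$ | $0$ |
| $S$ | $0,1,1,0,-1,-1$ | $P_-$ | $P_+$ | $0$ | $0$ |

Every orbit other than $O$ has three elements. So folding is injective on orbits, except when $P_\pm$ folds to $O$. Lemma 6 therefore gives all the entries except the two equal to $1-c^3$.

For these, consider the $2\times2$ block of $R_\rho$ on $O,P_+$. It satisfies $t^2=t+1$. It is not scalar, because its entry $c^3=2c+1$ is not a root of that equation. Its eigenvalues are therefore the two distinct roots, and its trace is $1$. So its other diagonal entry is $1-c^3$. The same argument applies to $R_\mu$.

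Again no two rows agree in both folds. Using $c^2=c+1$, we obtain
$$
\begin{aligned}
\operatorname{tr}(z\mid V_6)&=(c^3-c)^2+2(1-c^3-c)(c^2-c)+c^2\\
&=(3c+2)-6c+(c+1)\\
&=3-2c=2\pm\sqrt5.
\end{aligned}
$$
One Galois conjugate is $2-\sqrt5<0$. This contradicts Lemma 4 and proves Theorem 1. ∎

## 3. Complement: the cases $n\le3$

In this section all categories, functors and structure isomorphisms are unitary. A quotient of a free product is a category generated by copies of the two factors.

**Proposition 7** ([IMP], [L]). *There is exactly one unitary quotient of $T_2*T_2$ for each $n=2,3$, and exactly one of $A_2*T_2$ for each $n=1,2,3$. All have $\omega=1$.*

We use Ocneanu's method of flat connections [Oc], in the module-functor form also used in [HL2]. The folds tabulated above reduce the flatness check to a few numbers.

Write $\mathcal F=T_2$, with generator $x$ of dimension $\tau=(1+\sqrt5)/2$. Its morphisms are generated by isometries $u:\mathbf1\to xx$ and $v:x\to xx$ and their adjoints. The standard associator reads
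$$
\begin{aligned}
(v\otimes1)u&=(1\otimes v)u,\\
u\otimes1&=\tau^{-1}(1\otimes u)+\tau^{-1/2}(1\otimes v)v,\\
(v\otimes1)v&=\tau^{-1/2}(1\otimes u)-\tau^{-1}(1\otimes v)v.
\end{aligned}\tag{3}
$$
In particular, $v$ determines $u$.

### Existence for $T_2*T_2$

Let $n\in\{2,3\}$. Let $\mathcal M$ be the semisimple C\*-category with simple objects $X_i$, $i\in\mathbb Z/2n$. Pair the indices in four ways: by the $a$-edges of the cycle, by the $b$-edges, by $i\leftrightarrow1-i$, and by $i\leftrightarrow-1-i$. Each pairing identifies $\mathcal M$ with $\mathcal F^{\oplus n}$, the member nearer to $0$ playing the role of $x$. Use the first two to define left actions $a,b$ of $\mathcal F$, and the last two to define right actions $\rho,\mu$.

One left and one right pairing together divide the indices into classes of size two or four. Identify these with the bimodules $\mathcal F$ and $\mathcal F\boxtimes\mathcal F$, where in the latter the left action is on the first factor and the right action on the second. This makes $\mathcal M$ a bimodule for each of the four left–right choices. The construction is symmetric under $i\mapsto-i$.

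Let $\mathcal E$ be the monoidal C\*-category of endofunctors of $\mathcal M$ equipped with a module structure for each right action. Since $X_n$ generates $\mathcal M$ under these actions, a morphism in $\mathcal E$ is determined by its component at $X_n$. So the unit of $\mathcal E$ is simple, and the left actions give Fibonacci objects $a,b\in\mathcal E$. Let $\mathcal T_n$ be the unitary tensor category they generate.

Evaluation at $X_n$ shows that their braid length is at least $n$. By Lemma 3, it equals $n$ if $\mathcal E$ contains a nonzero morphism $\phi:\mathbf1\to(ba)^n$.

Using $1_x,u,v$ as basis vectors for steps, a natural transformation $\phi:\mathrm{Id}\to(ba)^n$ is a function on closed walks of length $2n$. These are the walks in the corresponding table of §2.4, together with the set $D$ of walks around the cycle. The walks in $D$ have $\rho$-fold $P_-$ if $n=2$, and $Q_-$ if $n=3$. Their $\mu$-folds are $P_+$ and $Q_+$ respectively.

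As a right $\rho$-module functor, $(ba)^n$ is a sum of functors $x^k\otimes-$, indexed by folded walks. Here $k$ counts the steps in classes of size two. For closed folded walks $k=2$, except that $k=3$ for $O$ when $n=3$.

A module transformation $\mathrm{Id}\to x^k\otimes-$ has the form $g\otimes-$ with $g:\mathbf1\to x^k$. Up to scale, $g$ is $u$ or $(1\otimes v)u$. By (3), the coefficients of these transformations on closed walks in $\mathcal F$ are:

- for $k=2$: $1,\ \tau^{-1},\ \tau^{-1/2}$ on $(\mathbf1,x),\ (x,\mathbf1),\ (x,x)$;
- for $k=3$: $1,\ \tau^{-1},\ \tau^{-1},\ -\tau^{-3/2}$ on $(\mathbf1,x,x),\ (x,\mathbf1,x),\ (x,x,\mathbf1),\ (x,x,x)$.

Put $\psi(\gamma)=\tau^{-|i_0|}\phi(\gamma)$, where $|i_0|$ is the distance from the starting vertex to $0$. Then $\phi$ respects a right action exactly when every walk $\gamma$ that differs from its corresponding fold $\hat\gamma$ satisfies
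$$\psi(\hat\gamma)=\tau^{1/2}\psi(\gamma)\quad(k=2),\qquad\psi(\hat\gamma)=-\tau^{-1/2}\psi(\gamma)\quad(k=3).\tag{4}$$
From the tables, the following values satisfy (4) for both folds:
$$
\begin{aligned}
n=2:&\quad\psi(D,P_\pm,O)=(1,\ \tau^{1/2},\ \tau),\\
n=3:&\quad\psi(D,Q_\pm,S,P_\pm,O)=(1,\ \tau^{1/2},\ \tau^{1/2},\ \tau,\ -\tau^{1/2}).
\end{aligned}\tag{5}
$$
So $\mathcal T_n$ has parameter $n$.

### Uniqueness for $T_2*T_2$

Let $\mathcal C$ be a quotient with parameter $n\in\{2,3\}$. Choose a unitary $X_j\cong sX_i$ for each left pair and $X_j\cong X_it$ for each right pair, where $j$ is nearer to $0$. This identifies $\mathcal C$ with $\mathcal M$, together with the four actions. The bimodule structures then agree provided one phase condition holds for each class:

- For a class of size four, the two identifications of its longest word with $sX_it$ must coincide.
- For a class of size two, the resulting unitary $U:sX_i\to X_it$ must intertwine $v$, and hence also $u$. That is,
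$$(1\otimes v)U=(U\otimes1)(1\otimes U)(v\otimes1).\tag{6}$$
Both sides are isometries in a one-dimensional space, so exactly one phase for $U$ works.

Fix the right unitaries. For each $t\in\{\rho,\mu\}$, every left pair lies in just one class, so we can choose left unitaries satisfying all the conditions involving $t$. The two choices differ by a phase on each edge of the cycle. Let $\lambda$ be the oriented product of these phases.

Rescaling a left unitary rescales the basis vectors for the two directions of its edge inversely, and leaves its loop unchanged. So the two bases of closed walks differ by $\lambda^{\pm1}$ on $D$ and agree elsewhere.

A nonzero morphism $\mathbf1\to(ba)^n$ in $\mathcal C$ satisfies the $\rho$-relations (4) in the first basis and the $\mu$-relations in the second. The relations not involving $D$ force $\psi$ to be a multiple of (5) off $D$. The remaining relations force the same multiple on $D$, in both bases. This multiple is nonzero, so $\lambda=1$.

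The edge phases are therefore ratios of phases at the vertices. Conjugate the second choice, together with the right $\mu$-unitaries, by these scalar automorphisms of the $X_i$. This preserves its conditions and makes the two left choices equal. All four bimodule structures now agree with those of $\mathcal M$. Hence $Y\mapsto Y\otimes-$ is a fully faithful tensor functor $\mathcal C\to\mathcal E$ with image $\mathcal T_n$.

### The case $A_2*T_2$

Put $\mathcal T_1=\mathcal F$. In a quotient with parameter $n\le3$, the objects $\rho$ and $\mu=\theta\rho\theta$ generate $\mathcal T_n$, which has no nontrivial invertible object. So the quotient is $\mathcal T_n\oplus\mathcal T_n\theta$, the crossed product by a $\mathbb Z/2$-action exchanging $\rho$ and $\mu$. Conversely, any such action gives a quotient. One exists: take the trivial action for $n=1$, and the symmetry $i\mapsto-i$ otherwise.

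For uniqueness, it suffices to show that a tensor autoequivalence fixing $\rho$ and $\mu$ is uniquely isomorphic to the identity. There is a unique way to normalize it on $\rho,\mu$ so that it fixes their vertices $v$. It then fixes the maps $u$. For $n=2,3$ it also fixes the unique solution $U:aX_1\to X_1\rho$ of (6). These morphisms and their adjoints decompose every word into the simple words, so it fixes all morphisms.

### The eigenvalue $\omega$

By definition, $\omega$ is the eigenvalue of rotation by two strands on the line $\operatorname{Hom}(\mathbf1,(\mu\rho)^n)$ or $\operatorname{Hom}(\mathbf1,(\theta\rho)^{2n})$. It is $1$ for $A_2\boxtimes T_2$, so let $n\in\{2,3\}$.

Given $f:Y\to ZY$, compose $k$ copies of $f$ and take the partial trace over $Y$. The result is a wheel with $k$ identical spokes, and so is a rotation-invariant element of $\operatorname{Hom}(\mathbf1,Z^k)$. It suffices to find a nonzero wheel.

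For $T_2*T_2$, take $k=n$ and $0\ne f:X_0\to\mu\rho X_0$. The inner product of this wheel with $\phi$ (rotated by one strand if necessary) is a nonzero multiple of $\psi(O)$. This is nonzero by (5).

For $A_2*T_2$, identify $\theta\theta=\mathbf1$ and choose $0\ne g:X_0\to\theta\rho X_0\theta$. Take $k=2n$, $Z=\theta\rho$ and $Y=X_0\oplus X_0\theta$, and let $f$ have components $g$ and $g\otimes1_\theta$. The wheel is a sum of two terms. They are equal, since they differ by a closed $\theta$-circle. The first is a nonzero wheel of the previous kind. Thus $\omega=1$. ∎
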